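\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\ok}{\overline k}
\newcommand{\oH}{\overline H}
\newcommand{\oG}{\overline G}
\newcommand{\oT}{\overline T}
\newcommand{\oS}{\overline S}
\newcommand{\oJ}{\overline J}
\newcommand{\oP}{\overline P}
\newcommand{\oPi}{\overline\Pi}
\newcommand{\om}{\overline m}
\newcommand{\oc}{\overline c}
\newcommand{\oRic}{\overline{\operatorname{Ric}}}
\newcommand{\odiv}{\overline{\operatorname{div}}\,}
\newcommand{\onabla}{\overline\nabla}
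\newcommand{\oGamma}{\overline\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Foliations by spheres with constant expansion]{A short existence proof for foliations\\ by spheres with constant expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nerz proved that an asymptotically flat initial data set with non-vanishing mass is foliated near infinity by spheres of constant expansion (CE) if its second fundamental form decays quadratically and five families of integrals of it are small. We give a short, self-contained proof which uses neither the foliation by spheres of constant mean curvature nor curvature estimates for almost umbilic surfaces. The decay assumptions are unchanged, and only three of the five smallness assumptions are needed.
\end{abstract}

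\maketitle

\section*{Introduction}

The study of geometric foliations near spatial infinity goes back to Huisken-Yau \cite{HY} and Ye \cite{Ye}, who found foliations by spheres of constant mean curvature (CMC) in asymptotically Schwarzschildean manifolds. Huang \cite{Hu2} extended this to metrics satisfying parity conditions, and Nerz \cite{N1} to general asymptotically flat metrics with non-vanishing mass. To bring in the second fundamental form $\ok$ of an initial data set, Metzger \cite{Me} replaced the mean curvature $H$ by the expansion $H\pm\tr\ok$. He obtained foliations by spheres of constant expansion (CE) for asymptotically Schwarzschildean data for which $|x|^2\,\ok$ is pointwise small. Nerz \cite[Thm~3.1]{N2} then showed that asymptotic flatness, quadratic decay of $\ok$, and smallness of certain integrals of $\ok$ suffice. See \cite{CM} for a recent survey.

Nerz's proof starts from the CMC-foliation of \cite{N1} and deforms each leaf through surfaces with constant $H+b\tr\ok$, where $b\in[-1,1]$. It relies on curvature estimates derived from Simons' identity, on the rigidity theorem of De\,Lellis-M\"uller \cite{DM}, on an expansion of the low eigenvalues of the Laplacian of each surface, and on a bound for the drift of the surfaces as $b$ varies.

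For the CMC-foliation, Eichmair-Koerber \cite{EK} found a shorter proof by Lyapunov-Schmidt reduction. It does not apply here as it stands. It looks for critical points of a reduced area functional, whereas the CE-equation is in general not variational. Moreover, its proof of the foliation property requires decay of three derivatives of the metric, whereas \cite{N2} only assumes decay of one derivative and of the curvature. (For small CE-spheres, such a reduction was carried out by Metzger-Pe\~nuela Diaz \cite{MP}.)

We prove Nerz's existence theorem directly, under his decay assumptions and with the same dependence of the constants (Theorem~\ref{Existence}). Taking $\ok=0$ also gives the existence of the CMC-foliation. As two of his integral assumptions are not needed, the asymptotic anti-symmetry of $\ok$ can be dropped from \cite[Cor.~1]{N2}.

\begin{introcorollary}[Asymptotically maximal data -- special case of Theorem~\ref{Existence}]\label{Maximal}
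Consider an initial data set as in Definition~\ref{AF} with mass $\om\neq0$ and $\tr_{\og}\ok=O(|x|^{-2-\ve})$. If its linear momentum is sufficiently small, depending only on $\om$, $\ve$, and $\oc$, then the complement of a compact set is foliated by CE-spheres.
\end{introcorollary}

The theorems of \cite{N2} on uniqueness and on the evolution in time are not treated here.

\section*{Structure of the paper and idea of the proof}

Section~\ref{SecNotation} introduces the data and a class of nearly round spheres, Section~\ref{SecIdentities} contains three computations on these spheres, and Section~\ref{SecExistence} contains the theorem and its proof.

Rescale the data so that the sphere we look for has expansion $\Theta=2$. Up to quadratic errors, its Gau\ss\ curvature $K$ satisfies
\[ \Theta-2=(K-1)+\oT(\nu,\nu), \]
where $\oT$ is the sum of the Einstein tensor of $\og$ and the momentum tensor. The difficulty of the problem lies in the component of $\Theta-2$ along the first spherical harmonics. To first order, $K-1$ has no such component. The contribution of $\oT$ is a flux along a conformal Killing field, which the divergence theorem evaluates. One application of Schauder's fixed point theorem then yields the center and the shape of a leaf simultaneously. The linearized equation splits in the same way. Testing it against a single spherical harmonic shows both that it is uniquely solvable and that the lapse function is positive, so the leaf extends to a foliation. No asymptotic expansion is ever differentiated, which is why no higher derivatives of the metric enter.

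Several ingredients come from earlier work. Treating the center and the graph function as separate unknowns is Ye's idea \cite{Ye}; see also Huang's fixed point construction \cite{Hu2} and \cite{EK}. Fluxes of the Einstein tensor along conformal Killing fields are a known description of mass and center of mass \cite{AH,Hu1,MT,He}, and Nerz uses related integrals of the Ricci and momentum tensors \cite{N1,N2}. The first identity of Lemma~\ref{Intrinsic} is a linearized Kazdan-Warner identity \cite{KW}. The second takes the place of the Bochner-Lichnerowicz argument which Nerz attributes to Huang, and which he also combines with the Gau\ss\ equation. Deducing the foliation property from the sign of the lapse function is standard \cite{HY,Me,N2}.

Besides textbook formulas of Riemannian geometry, we only use Schauder's fixed point theorem, the implicit function theorem, Sobolev embeddings, and linear elliptic theory on the sphere \cite{GT}.

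\section{Assumptions and notation}\label{SecNotation}

As in \cite{N2}, three-dimensional quantities carry a bar. For a smooth Riemannian three-manifold $(\oM,\og)$ with scalar curvature $\oS$ and a smooth symmetric $(0,2)$-tensor $\ok$, put
\[ \oH:=\tr_{\og}\ok,\qquad \oPi:=\oH\,\og-\ok,\qquad \oJ:=\odiv\oPi,\qquad \oG:=\oRic-\tfrac12\,\oS\,\og. \]
Then $\tr_{\og}\oPi=2\oH$, $\tr_{\og}\oG=-\frac12\oS$, and $\odiv\oG=0$.

\begin{definition}[Asymptotically flat initial data sets]\label{AF}
Let $\ve\in(0,\frac12]$ and $\oc\ge0$. We assume that $x$ is a diffeomorphism from the complement of a compact subset of $\oM$ onto $\R^3\setminus\overline{B_1(0)}$, that the sets $\{|x|>R\}$ have compact complement, and that
\begin{gather*}
 |\og_{ij}-\delta_{ij}|+|x|\,|\oGamma{}_{ij}^l|+|x|^2\,|\oRic_{ij}|+|x|^{\frac52}\,|\oS|\le\oc\,|x|^{-\frac12-\ve},\\
 |\ok_{ij}|+|x|\,|\partial_l\ok_{ij}|\le\oc\,|x|^{-2},\qquad |\oJ_i|\le\oc\,|x|^{-3-\ve}.
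\end{gather*}
With $\Sp_R:=\{|x|=R\}$, the \emph{mass} and the \emph{linear momentum} are
\begin{equation}\label{charges}
 \om:=-\lim_{R\to\infty}\frac R{8\pi}\int_{\Sp_R}\oG(\nu,\nu)\dd\mu,\qquad
 \oP_i:=\lim_{R\to\infty}\frac1{8\pi}\int_{\Sp_R}\oPi(\nu,e_i)\dd\mu.
\end{equation}
\end{definition}

In the terminology of \cite{N2}, these are the $\mathcal C^2_{1/2+\ve}$-asymptotically flat initial data sets whose second fundamental form vanishes $\mathcal C^1_2$-asymptotically. The mass is defined as there; see \cite{MT,He} for its identification with the ADM-mass.

A closed surface $\Sigma$ has induced metric $g$, measure $\mu$, outer unit normal $\nu$, second fundamental form $A$, mean curvature $H$, and Gau\ss\ curvature $K$. Its \emph{expansions} are $H\pm\tr\ok$, where $\tr\ok=\oPi(\nu,\nu)$ is the trace over $T\Sigma$. Euclidean spheres have $H>0$. The opposite sign is used in \cite{N2}, which only interchanges the labels $\pm$.

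\begin{notation}[Constants]
We use a small parameter $\rho\in(0,\frac18]$ and a large parameter $\sigma\ge\sigma_0$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\om$, $\ve$, and $\oc$. We will fix $\rho=\rho(\om,\ve,\oc)$ in Section~\ref{SecExistence}. The threshold $\sigma_0$ may also depend on $\rho$ and on the radius $R_0$ of Theorem~\ref{Existence}, and we enlarge it finitely many times without mention. We put
\[ \eta:=\sigma^{-\frac{1+\ve}2},\qquad\text{so that}\qquad \sigma^{-1}\le\eta\le\sigma\eta^2=\sigma^{-\ve}\le\rho^3. \]
\end{notation}

\begin{notation}[Rescaled data]
The \emph{rescaled data} have the components $\og_{ij}(\sigma x)$ and $\sigma\,\ok_{ij}(\sigma x)$. A surface $\Sigma$ has expansion $2$ for them if and only if $\sigma\Sigma$ has expansion $2/\sigma$ for the original data. \emph{Unless stated otherwise, all quantities now refer to the rescaled data}, except for the constants $\om$ and $\oP$. On the annulus $U:=\{\frac12\le|x|\le2\}$, we have
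\begin{equation}\label{decay}
\begin{gathered}
 \|\og_{ij}-\delta_{ij}\|_{C^1(U)}+|\oRic|\le C\sigma^{-\frac\ve2}\,\eta,\qquad |\oS|+|\oJ|\le C\eta^2,\\
 \|\oPi\|_{C^1(U)}+\|\oH\|_{C^1(U)}\le C\sigma^{-1}.
\end{gathered}
\end{equation}
Fix $r_1=r_1(\oc)>1$ such that the eigenvalues of the original matrix $(\og_{ij})$ lie in $[\frac12,2]$ for $|x|\ge r_1$. Define
\[ \oT:=\oG+\oPi,\qquad \tau:=2\sigma\oH\ \text{ on }\{|x|\ge r_1/\sigma\},\qquad\tau:=0\ \text{ elsewhere in }\R^3. \]
\end{notation}

Let $n$ be the position vector of the unit sphere $\Sp$. The index $0$ refers to its round metric $g_0$, which is also used for all norms. Let $\Lambda:=\{a\cdot n:a\in\R^3\}$, and let $\perp$ indicate the $L^2(\mu_0)$-orthogonal complement of $\Lambda$ or the projection onto it. The operator $L_0:=-\Delta_0-2$ has kernel $\Lambda$ and is an isomorphism $W^{2,p}_\perp\to L^p_\perp$ for $1<p<\infty$. Recall that $W^{2,4}\subset C^{1,1/2}$ and $W^{2,2}\subset W^{1,4}\subset C^0$.

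\begin{definition}[Nearly round spheres]
Let
\[ \cB_\sigma:=\bigl\{(\xi,f)\in\R^3\times W^{2,4}_\perp:\ |\xi|\le\rho,\ \|f\|_{W^{2,4}}\le\eta\bigr\}. \]
We identify $(\xi,f)$ with the surface $\Sigma\subset U$ parametrized by
\[ F(n):=\xi+(1+f(n))\,n, \]
and we regard its expansion $\Theta=\Theta_\sigma(\xi,f):=H+\oPi(\nu,\nu)$ and its other geometric quantities as defined on $\Sp$. Ambient fields are evaluated at $F(n)$ in integrals over $\Sigma$, and at $n$ in integrals over $\Sp$.
\end{definition}

We have $g=F^*\og$ and $A=-\og(\nu,\nabla_0^2F+\oGamma(\mathrm dF,\mathrm dF))$. Hence
\begin{equation}\label{quasilinear}
 \Theta=\langle\alpha,\nabla_0^2f\rangle_0+\beta,
\end{equation}
where $\alpha=-g_0+O(\eta)$ and $\beta$ are universal smooth functions of $n$, $f$, $\mathrm df$, and the values of $\og$, $\oGamma$, $\oPi$ at $F$. In particular, $(\sigma,\xi,f)\mapsto\Theta\in L^4$ is a $C^1$-map on the set where $|\xi|,|f|<\frac14$. For Euclidean data, $\Theta=2+L_0f+O(\|f\|_{W^{2,4}}^2)$ in $L^4$. Comparing with this case by means of \eqref{decay}, we obtain on $\cB_\sigma$
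\begin{gather}
 \|g-g_0\|_{W^{1,4}}+\|A-g\|_{L^4}+\|\nu-n\|_{C^0}\le C\eta,\label{round}\\
 \Theta-2=L_0f+E\qquad\text{with}\qquad\|E\|_{L^4}\le C\sigma^{-\frac\ve2}\,\eta.\label{error}
\end{gather}

\section{Fluxes and the pseudo stability operator}\label{SecIdentities}

Throughout this section, $\Sigma=(\xi,f)\in\cB_\sigma$ and $f$ is smooth.

\begin{lemma}[Fluxes along conformal Killing fields]\label{Flux}
Let $a,b\in\R^3$ and $\lambda\in\R$ have norm at most one, and put
\[ X:=a+\lambda x+\bigl(2(b\cdot x)\,x-|x|^2\,b\bigr),\qquad\phi:=\lambda+2\,b\cdot x. \]
Then
\begin{align*}
 \sigma\int_\Sigma\oG(\nu,X)\dd\mu&=-8\pi\om\lambda+O(\sigma^{-\ve}),\\
 \sigma\int_\Sigma\oPi(\nu,X)\dd\mu&=8\pi\,\oP\cdot a+\int_{B_1(\xi)}\phi\,\tau\dd x+O(\sigma^{-\ve}).
\end{align*}
\end{lemma}

\begin{proof}
By linearity, we can assume that $X$ is homogeneous of degree $d\in\{0,1,2\}$. We compute with the original data on $\{r:=|x|\ge r_1\}$. As $\partial_iX_j+\partial_jX_i=2\phi\,\delta_{ij}$, the symmetric part of $\onabla X$ is $\phi\,\og+O(r^{d-\frac32-\ve})$. Therefore
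\[ \odiv\bigl(\oG(X,\cdot)\bigr)=O(r^{d-4-\ve}),\qquad \odiv\bigl(\oPi(X,\cdot)\bigr)=2\phi\oH+O(r^{d-3-\ve}). \]
For $\oG$ with $d=0,1$ and for $\oPi$ with $d=0$ (where $\phi=0$), the divergence is integrable, and we apply the divergence theorem outside of $\sigma\Sigma$. By the decay of $\oG$ and \eqref{charges}, the fluxes at infinity are $0$, $-8\pi\om\lambda$, and $8\pi\,\oP\cdot a$, respectively. In the other three cases, we apply it to the region $D$ between $\Sp_{r_1}$, where the flux is $O(1)$, and $\sigma\Sigma$. As the volume element is $(1+O(r^{-\frac12-\ve}))\dd x$, we get in all cases
\begin{align*}
 \int_{\sigma\Sigma}\oG(\nu,X)\dd\mu&=-8\pi\om\lambda+O(\sigma^{d-1-\ve}),\\
 \int_{\sigma\Sigma}\oPi(\nu,X)\dd\mu&=8\pi\,\oP\cdot a+\int_D2\phi\oH\dd x+O(\sigma^{d-\ve}).
\end{align*}
Rescaling multiplies these fluxes by $\sigma^{-d}$ and $\sigma^{-d-1}$, respectively. This gives the claim with the region enclosed by $\Sigma$ in place of $B_1(\xi)$. The two regions differ by a subset of $U$ of volume $O(\eta)$, and $\phi\,\tau=O(1)$ on $U$.
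\end{proof}

For $\Sigma=\Sp$, $a=b=e_i$, and $\lambda=0$, we have $X=2n_i\,n$ on $\Sigma$. Thus
\begin{equation}\label{momentum}
 \sigma\int_{\Sp}\oPi(n,n)\,n_i\dd\mu_0=4\pi\oP_i+\int_{B_1(0)}x_i\,\tau\dd x+O(\sigma^{-\ve}).
\end{equation}

The next lemma only uses that $\|g-g_0\|_{W^{1,4}}\le C\eta$.

\begin{lemma}[Gau\ss\ curvature and first spherical harmonics]\label{Intrinsic}
For $v=a\cdot n\in\Lambda$,
\begin{align}
 \int_\Sigma(K-1)\,v\dd\mu&=O(\eta^2)\,|a|,\label{KW}\\
 \int_\Sigma\bigl(|\nabla v|^2+(K-3)\,v^2\bigr)\dd\mu&=|a|^2\int_\Sigma(K-1)\dd\mu+O(\eta^2)\,|a|^2.\label{Q}
\end{align}
\end{lemma}

\begin{proof}
Let $|a|=1$, $h:=g-g_0$, and $g_t:=g_0+th$. In dimension two, the variation formulas for the scalar curvature and the measure give
\[ \partial_t\bigl((K_t-1)\dd\mu_t\bigr)=\tfrac12\bigl(\dv_t\dv_th-\Delta_t\tr_th-\tr_th\bigr)\dd\mu_t. \]
Multiply by a function $\varphi$ with $\|\varphi\|_{C^2}\le C$ and integrate by parts to move all derivatives onto $\varphi$. The resulting integrand differs from its value at $t=0$ by $O(|h|^2+|h|\,|\nabla_0h|)$. Hence
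\[ \int_\Sigma(K-1)\,\varphi\dd\mu=\frac12\int_{\Sp}\bigl\langle h,\nabla_0^2\varphi-(\Delta_0\varphi+\varphi)\,g_0\bigr\rangle_0\dd\mu_0+O(\eta^2). \]
As $\nabla_0^2v=-v\,g_0$, the choice $\varphi=v$ gives \eqref{KW}. As $|\mathrm dv|_0^2=1-v^2$, the choice $\varphi=v^2-1$ gives
\[ \int_\Sigma(K-1)(v^2-1)\dd\mu=\int_{\Sp}\langle h,V\rangle_0\dd\mu_0+O(\eta^2),\qquad V:=\mathrm dv\otimes\mathrm dv-\frac{1-3v^2}2\,g_0. \]
Expanding $g^{-1}$ and $\mu$ in $h$ and using $\int_{\Sp}(1-3v^2)\dd\mu_0=0$, we also have
\[ \int_\Sigma\bigl(|\nabla v|^2-2v^2\bigr)\dd\mu=-\int_{\Sp}\langle h,V\rangle_0\dd\mu_0+O(\eta^2). \]
The sum of the last two identities is \eqref{Q}.
\end{proof}

Put $B:=A-g$. Since $\det A=1+(H-2)+\det B$, the Gau\ss\ equation $K=\det A-\oG(\nu,\nu)$ and \eqref{round} give
\begin{equation}\label{Gauss}
 \Theta-2=K-1+\oT(\nu,\nu)-\det B,\qquad\|\det B\|_{L^2}\le C\eta^2.
\end{equation}
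The \emph{pseudo stability operator} $L$ maps a function $u$ to the variation of $\Theta$ under a deformation of $\Sigma$ with velocity $u\,\nu$; compare \cite{AMS,Me,N2}.

\begin{lemma}[Pseudo stability operator]\label{Operator}
We have
\begin{equation}\label{close}
 \|(L-L_0)u\|_{L^2}\le C\eta\,\|u\|_{W^{2,2}}.
\end{equation}
If $\Theta\equiv2$, then, with $W:=\oPi(\nu,\cdot)|_{T\Sigma}$ and a function $q$ satisfying $\|q\|_{L^2}\le C\eta^2$,
\begin{equation}\label{L}
 Lu=-\Delta u-2\,W(\nabla u)+\bigl(K-3+2\oH-\dv W+q\bigr)\,u.
\end{equation}
\end{lemma}

\begin{proof}
The normal varies by $-\nabla u$. With the usual variation of $H$, this gives
\[ Lu=-\Delta u-2\,W(\nabla u)+\bigl((\onabla_\nu\oPi)(\nu,\nu)-|A|^2-\oRic(\nu,\nu)\bigr)\,u. \]
By \eqref{decay} and \eqref{round}, the coefficients of $L-L_0$ of order two, one, and zero are $O(\eta)$ in $C^0$, $L^4$, and $L^2$, respectively. This proves \eqref{close}.

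Now let $\Theta\equiv2$ and $p:=\oPi(\nu,\nu)$, so that $H=2-p$. Using \eqref{Gauss} for the second line, and splitting $\oJ=\odiv\oPi$ into normal and tangential derivatives for the third, we find
\begin{align*}
 |A|^2&=2-2p+|B|^2,\\
 \oRic(\nu,\nu)&=1-K-p+\det B+\tfrac12\oS,\\
 (\onabla_\nu\oPi)(\nu,\nu)&=\oJ(\nu)-\dv W+\langle A,\oPi\rangle-Hp\\
 &=\oJ(\nu)-\dv W+2\oH-3p+\langle B,\oPi\rangle+p^2.
\end{align*}
The terms linear in $p$ cancel, and \eqref{L} holds with
\[ q:=\oJ(\nu)-\tfrac12\oS+\langle B,\oPi\rangle+p^2-|B|^2-\det B. \]
The bound on $q$ follows from \eqref{decay} and \eqref{round}.
\end{proof}

\section{Existence of the CE-foliation}\label{SecExistence}

The following statement refers to the original data.

\begin{theorem}[Existence of the CE-foliation]\label{Existence}
Let $(\oM,\og,\ok,x)$ be as in Definition~\ref{AF} with mass $\om\ne0$. There is a constant $\delta=\delta(\om,\ve,\oc)>0$ for which the following holds. Suppose that, for some $R_0>0$,
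\begin{equation}\label{hyp}
 \Bigl|\int_{\Sp_R}\oH\,\frac{x_ix_j}{R^2}\dd\mu\Bigr|\le\delta,\qquad
 \Bigl|\int_{\Sp_R}\oH\,\frac{x_i}R\dd\mu\Bigr|\le\delta,\qquad
 \Bigl|\int_{\Sp_R}\tr\ok\;\frac{x_i}R\dd\mu\Bigr|\le\delta
\end{equation}
for all $R>R_0$ and $i,j\in\{1,2,3\}$. Then there are $\sigma_0=\sigma_0(\om,\ve,\oc,R_0)$ and two $C^1$-diffeomorphisms $\Phi_\pm$ from $(\sigma_0,\infty)\times\Sp$ onto complements of compact subsets of $\oM$ such that each $\Phi_\pm(\sigma,\Sp)$ is a smooth sphere with $H\pm\tr\ok\equiv2/\sigma$.
\end{theorem}

This contains \cite[Thm~3.1]{N2}, where the integrals over $\Sp_R$ of $\tr\ok$ and of $R^{-2}\,\ok(x,x_je_i-x_ie_j)$ are also required to be small.

The assumptions are invariant under $\ok\mapsto-\ok$, so we only treat the sign $+$. We assume \eqref{hyp} with $\delta:=\rho^2$ and return to the rescaled data. The next lemma is the only place where \eqref{hyp} is used.

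\begin{lemma}[The mass dominates]\label{Mass}
Let $\Sigma=(\xi,f)\in\cB_\sigma$ be smooth and let $v=a\cdot n$ with $|a|=1$. Then
\begin{gather}
 \sigma\int_\Sigma\oT(\nu,\nu)\dd\mu=-8\pi\om+O(\rho),\label{T0}\\
 \sigma\int_\Sigma\oT(\nu,\nu)\;\xi\cdot n\dd\mu=8\pi\om\,|\xi|^2+O(\rho^3),\label{T1}\\
 \Bigl|\int_\Sigma\tau\,v\dd\mu\Bigr|+\Bigl|\int_\Sigma\tau\,v^2\dd\mu\Bigr|+\Bigl|\sigma\int_\Sigma\oPi(\nu,\nabla v)\dd\mu\Bigr|=O(\rho).\label{small}
\end{gather}
\end{lemma}

\begin{proof}
The integrals in \eqref{hyp} are $O(1)$ for all $R\ge r_1$, and they change by $O(R^{-1/2})$ if the Euclidean normal and measure are used. Therefore
\begin{equation}\label{moments}
 \int_{\Sp}\tau\,n_in_j\dd\mu_0,\quad\int_{\Sp}\tau\,n_i\dd\mu_0,\quad\sigma\!\int_{\Sp}\oPi(n,n)\,n_i\dd\mu_0,\quad\int_{B_1(0)}\!\tau\dd x,\quad\int_{B_1(0)}\!x_i\,\tau\dd x
\end{equation}
are all $O(\rho^2+\sigma^{-1/2}+R_0/\sigma)=O(\rho^2)$. For the last two, we integrated over the radius and used $\sum_in_i^2=1$. By \eqref{momentum}, also $\oP=O(\rho^2)$.

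The fields $\tau$ and $\sigma\oPi$ are bounded in $C^1(U)$. Thus their values at $F(n)$ and at $n$ differ by $O(\rho)$, and \eqref{moments} bounds the first two terms of \eqref{small}. For the third, $\nabla v=a-v\,n+O(\eta)$ and Lemma~\ref{Flux} give
\[ \sigma\int_\Sigma\oPi(\nu,\nabla v)\dd\mu=8\pi\,\oP\cdot a-\sigma\int_{\Sp}\oPi(n,n)\,v\dd\mu_0+O(\rho)=O(\rho). \]

Next, we apply Lemma~\ref{Flux} to $x-\xi$ and to
\[ 2\bigl(\xi\cdot(x-\xi)\bigr)(x-\xi)+\bigl(1-|x-\xi|^2\bigr)\,\xi=(1+|\xi|^2)\,\xi-2|\xi|^2x+\bigl(2(\xi\cdot x)\,x-|x|^2\xi\bigr). \]
On $\Sigma$, these fields equal $\nu+O(\eta)$ and $2(\xi\cdot n)\,\nu+O(\eta)$, respectively. As $\oT=O(\eta)$, $\sigma\eta^2\le\rho^3$, and $\oP\cdot\xi=O(\rho^3)$, we obtain
\begin{align*}
 \sigma\int_\Sigma\oT(\nu,\nu)\dd\mu&=-8\pi\om+\int_{B_1(\xi)}\tau\dd x+O(\rho^3),\\
 \sigma\int_\Sigma\oT(\nu,\nu)\;\xi\cdot n\dd\mu&=8\pi\om\,|\xi|^2+\int_{B_1(\xi)}\bigl(\xi\cdot x-|\xi|^2\bigr)\,\tau\dd x+O(\rho^3).
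\end{align*}
Let $\psi$ be either of the two integrands on the right. For $|z|\le\rho$, the function $z\mapsto\int_{B_1(z)}\psi\dd x$ has gradient $\int_{\Sp}\psi(z+n)\,n\dd\mu_0$, so
\[ \int_{B_1(\xi)}\psi\dd x=\int_{B_1(0)}\psi\dd x+\int_{\Sp}\psi\;\xi\cdot n\dd\mu_0+O\bigl(\rho^2\,\|\psi\|_{C^1(U)}\bigr). \]
By \eqref{moments}, this is $O(\rho^2)$ for the first integrand and $O(\rho^3)$ for the second.
\end{proof}

We call $(\sigma,\xi,f)$ a \emph{solution} if $\sigma\ge\sigma_0$, $(\xi,f)\in\cB_\sigma$, and $\Theta_\sigma(\xi,f)\equiv2$. In this case, \eqref{quasilinear} is a uniformly elliptic equation for $f$ with $C^{0,1/2}$-coefficients, so $f$ is smooth by elliptic regularity.

\begin{proposition}[Existence of a leaf]\label{Leaf}
If $\rho=\rho(\om,\ve,\oc)$ is small enough, then there is a solution for every $\sigma\ge\sigma_0$. Every solution satisfies $|\xi|<\rho$ and $\|f\|_{W^{2,4}}\le\eta/2$.
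\end{proposition}

\begin{proof}
For $(\xi,f)\in\cB_\sigma$, put
\[ Z:=\sigma\int_{\Sp}(\Theta-2)\,n\dd\mu_0\in\R^3,\qquad\tilde f:=-L_0^{-1}(E^\perp). \]
By \eqref{error}, we have $\|\tilde f\|_{W^{2,4}}\le\eta/2$, and $\Theta\equiv2$ if and only if $Z=0$ and $f=\tilde f$. Replacing $\mu_0$ by $\mu$ changes $Z$ by $O(\sigma\eta^2)$. Hence \eqref{Gauss}, \eqref{KW}, and \eqref{T1} give
\[ \xi\cdot Z=8\pi\om\,|\xi|^2+O(\rho^3) \]
for smooth $f$, and by density on all of $\cB_\sigma$. For small $\rho$, we conclude that
\begin{equation}\label{outward}
 \om\;\xi\cdot Z>0\qquad\text{whenever }|\xi|=\rho.
\end{equation}
This proves the second claim.

Let $\operatorname{pr}$ be the nearest point projection of $\R^3$ onto $\{|\xi|\le\rho\}$, and consider
\[ \cB_\sigma\to\cB_\sigma:(\xi,f)\mapsto\bigl(\operatorname{pr}(\xi-\om Z),\tilde f\bigr). \]
The set $\cB_\sigma$ is convex and compact in $\R^3\times C^1(\Sp)$, and the map is continuous in this topology. Indeed, along a convergent sequence in $\cB_\sigma$, the coefficients in \eqref{quasilinear} converge uniformly and $\nabla_0^2f$ converges weakly in $L^4$. So $\Theta$ and $E$ converge weakly in $L^4$ to their values at the limit. Thus $Z$ converges, and $\tilde f$ converges weakly in $W^{2,4}$, hence in $C^1$.

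By Schauder's theorem, there is a fixed point. It satisfies $f=\tilde f$ and $\xi=\operatorname{pr}(\xi-\om Z)$. If $Z\ne0$, the latter forces $|\xi|=\rho$ and $-\om Z=s\,\xi$ for some $s>0$, contradicting \eqref{outward}. Thus $Z=0$.
\end{proof}

\begin{proposition}[Injectivity of $L$ and positivity of the lapse function]\label{Lapse}
If $\rho=\rho(\om,\ve,\oc)$ is small enough, then the following holds for every solution. If $u\in W^{2,4}$ satisfies $Lu=-2t$ with $t\in\{0,1\}$, then $|u-t|\le t/2$.
\end{proposition}

\begin{proof}
Write $u=t+v+w$ with $v=a\cdot n$ and $w\perp\Lambda$. Then $L_0w=(L_0-L)u$. By \eqref{close}, $\|w\|_{W^{2,2}}\le C\eta\,\|u\|_{W^{2,2}}$, and after absorbing $w$,
\begin{equation}\label{w}
 \|w\|_{W^{2,2}}\le C\eta\,(t+|a|).
\end{equation}
We test the equation $Lv+t\,(L1+2)+Lw=0$ against $\sigma v$ and use \eqref{L}. In the first term, $W$ only contributes the divergence $-\dv(v^2W)$. So \eqref{Q}, \eqref{Gauss}, \eqref{T0}, and \eqref{small} give
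\begin{align*}
 \sigma\int_\Sigma v\,Lv\dd\mu&=-|a|^2\,\sigma\int_\Sigma\oT(\nu,\nu)\dd\mu+\int_\Sigma\tau\,v^2\dd\mu+O(\sigma\eta^2)\,|a|^2\\
 &=\bigl(8\pi\om+O(\rho)\bigr)\,|a|^2.
\end{align*}
For the second term, \eqref{KW} and \eqref{small} give
\[ \sigma\int_\Sigma v\,(L1+2)\dd\mu=\sigma\int_\Sigma\bigl((K-1+2\oH+q)\,v+W(\nabla v)\bigr)\dd\mu=O(\rho)\,|a|. \]
For the third term, $\int_{\Sp}v\,L_0w\dd\mu_0=0$, so \eqref{round}, \eqref{close}, and \eqref{w} give
\[ \Bigl|\sigma\int_\Sigma v\,Lw\dd\mu\Bigr|\le C\sigma\eta\,|a|\,\|w\|_{W^{2,2}}\le C\rho^3\,|a|\,(t+|a|). \]
Altogether, $8\pi|\om|\,|a|\le C\rho\,(t+|a|)$. For small $\rho$, this yields $|a|\le t/4$, and then $|w|\le C\eta\,t\le t/4$ by \eqref{w}.
\end{proof}

We now fix $\rho$ such that both propositions hold. This also fixes $\delta=\rho^2$ and $\sigma_0$.

\begin{proof}[Proof of Theorem~\ref{Existence} -- construction of $\Phi$]
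At a solution, $\Theta$ is constant, so tangential variations do not change it. The derivative of $\Theta_\sigma$ in the direction $(\dot\xi,\dot f)$ is therefore $Lu$, where
\[ u:=\og(\nu,\dot\xi+\dot f\,n)=\og(\nu,n)\,\Bigl(\dot f+\frac{\og(\nu,\dot\xi)}{\og(\nu,n)}\Bigr). \]
The quotient equals $\dot\xi\cdot n+O(\eta)\,|\dot\xi|$, so $(\dot\xi,\dot f)\mapsto u$ is an isomorphism from $\R^3\times W^{2,4}_\perp$ onto $W^{2,4}$. The operator $L:W^{2,4}\to L^4$ has index zero, being a lower order perturbation of $-\Delta$. It is injective by Proposition~\ref{Lapse} with $t=0$, and hence invertible.

By the implicit function theorem, the set $\{\Theta\equiv2\}$ is near each solution a $C^1$-curve parametrized by $\sigma$. For $\sigma\ge\sigma_0$, this curve locally stays in $\cB_\sigma$, due to the second claim of Proposition~\ref{Leaf}. Moreover, the solutions with $\sigma\le\sigma_1$ form a compact subset of $\R\times\R^3\times W^{2,4}$ for each $\sigma_1<\infty$. Indeed, the data are smooth, so the Schauder estimates for \eqref{quasilinear} bound these solutions in $C^{2,1/2}$.

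Thus the maximal curve of solutions which starts at a solution with $\sigma=\sigma_0$, given by Proposition~\ref{Leaf}, cannot end at a finite value of $\sigma$. We obtain a $C^1$-curve of solutions $(\sigma,\xi_\sigma,f_\sigma)$ on $[\sigma_0,\infty)$. As $W^{2,4}\subset C^1$, the map
\[ \Phi(\sigma,n):=\sigma\,\bigl(\xi_\sigma+(1+f_\sigma(n))\,n\bigr) \]
is $C^1$, and $\Phi(\sigma,\Sp)$ is a smooth sphere with expansion $2/\sigma$ for the original data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Existence} -- the foliation property]
Fix $\sigma$. For the data rescaled by $\sigma$, the surface $\sigma^{-1}\Phi(s\sigma,\Sp)$ has expansion $2/s$. Differentiating at $s=1$, we see that the lapse function $u:=\og(\nu,\partial_\sigma\Phi)$ satisfies $Lu=-2$. By Proposition~\ref{Lapse}, $u\ge\frac12$. Hence $\Phi$ is a local diffeomorphism.

For $x\in\R^3$ and $\sigma\ge\sigma_0$, put
\[ N(\sigma,x):=\frac{|y|}{1+f_\sigma(y/|y|)},\qquad y:=\frac x\sigma-\xi_\sigma, \]
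with $N:=0$ if $y=0$. This function is continuous, and it is $C^1$ where it is positive. The leaf $\Phi(\sigma,\Sp)$ is $\{N(\sigma,\cdot)=1\}$, and its exterior is $\{N(\sigma,\cdot)>1\}$. Differentiating $N(\sigma,\Phi(\sigma,n))=1$ gives
\[ \partial_\sigma N=-u\,\partial_\nu N<0\qquad\text{wherever }N=1. \]
Furthermore, $\limsup_{\sigma\to\infty}N(\sigma,x)\le\rho<1$. So $N(\cdot,x)$ takes the value $1$ at most once, and it does so in $(\sigma_0,\infty)$ if and only if $N(\sigma_0,x)>1$. Therefore $\Phi$ maps $(\sigma_0,\infty)\times\Sp$ bijectively onto the exterior of $\Phi(\sigma_0,\Sp)$, whose complement in $\oM$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Maximal}]
By the decay of $\tr_{\og}\ok$, the first two integrals in \eqref{hyp} tend to zero as $R\to\infty$, and so does the volume integral in \eqref{momentum} as $\sigma\to\infty$. By \eqref{momentum}, the third integral in \eqref{hyp} tends to $4\pi\oP_i$. Thus Theorem~\ref{Existence} applies if $4\pi|\oP|<\delta$.
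\end{proof}

\begin{thebibliography}{AMS05}

\bibitem[AH78]{AH} A.~Ashtekar and R.~O. Hansen, \emph{A unified treatment of null and spatial infinity in general relativity.~I}, J. Math. Phys. \textbf{19} (1978), 1542--1566.

\bibitem[AMS05]{AMS} L.~Andersson, M.~Mars, and W.~Simon, \emph{Local existence of dynamical and trapping horizons}, Phys. Rev. Lett. \textbf{95} (2005), 111102.

\bibitem[CM26]{CM} C.~Cederbaum and J.~Metzger, \emph{Geometrically defined asymptotic coordinates in General Relativity}, arXiv:2604.07168.

\bibitem[DM05]{DM} C.~De~Lellis and S.~M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. \textbf{69} (2005), 75--110.

\bibitem[EK22]{EK} M.~Eichmair and T.~Koerber, \emph{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres}, arXiv:2201.12081.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

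\bibitem[Her15]{He} M.~Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, arXiv:1503.00508.

\bibitem[Hua09]{Hu1} L.-H. Huang, \emph{On the center of mass of isolated systems with general asymptotics}, Classical Quantum Gravity \textbf{26} (2009), 015012.

\bibitem[Hua10]{Hu2} L.-H. Huang, \emph{Foliations by stable spheres with constant mean curvature for isolated systems with general asymptotics}, Comm. Math. Phys. \textbf{300} (2010), 331--373.

\bibitem[HY96]{HY} G.~Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

\bibitem[KW74]{KW} J.~L. Kazdan and F.~W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. (2) \textbf{99} (1974), 14--47.

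\bibitem[Met07]{Me} J.~Metzger, \emph{Foliations of asymptotically flat $3$-manifolds by $2$-surfaces of prescribed mean curvature}, J. Differential Geom. \textbf{77} (2007), 201--236.

\bibitem[MP22]{MP} J.~Metzger and A.~Pe\~nuela Diaz, \emph{Local space time constant mean curvature and constant expansion foliations}, arXiv:2207.14025.

\bibitem[MT14]{MT} P.~Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, arXiv:1408.3893.

\bibitem[Ner15]{N1} C.~Nerz, \emph{Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1911--1946.

\bibitem[Ner18]{N2} C.~Nerz, \emph{Foliations by spheres with constant expansion for isolated systems without asymptotic symmetry}, J. Differential Geom. \textbf{109} (2018), 257--289. Numbering refers to arXiv:1501.02197.

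\bibitem[Ye97]{Ye} R.~Ye, \emph{Foliation by constant mean curvature spheres on asymptotically flat manifolds}, arXiv:dg-ga/9709020.

\end{thebibliography}

\end{document}
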